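\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\begin{document}

\title{The boson star equation below $H^{1/4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local solutions of the three-dimensional boson star equation are constructed for all data in $H^s$ with $s>1/6$, without symmetry. This passes the exponent $1/4$ below which Picard iteration fails. The $H^s$ norm is almost conserved for short times, and an example shows that this is false for $0<s<1/6$. Uniqueness and continuous dependence hold on a residual set of data. In addition, uniqueness is shown to be unconditional for $s\geq 1/4$ and, in the radial class, for $s>0$.
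\end{abstract}
\maketitle

\section{Introduction and Main Results}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:bs}
i\partial_tu=\sqrt{-\Delta+m^2}\,u-(|x|^{-1}*|u|^2)u,\qquad u(0)=\phi\in H^s(\R^3),
\end{equation}
where $m\geq0$. It is the mean-field model of a boson star \cite{ES}. Regular solutions preserve the mass $M(u)=\|u\|_2^2$, the momentum and the energy
\[
\tfrac12\big\|(m^2-\Delta)^{1/4}u\big\|_2^2-\tfrac14\cD(u),\qquad \cD(u)=\iint\frac{|u(x)|^2|u(y)|^2}{|x-y|}\,dx\,dy .
\]
The energy space is $H^{1/2}$, whereas scaling singles out $L^2$.

Herr and Lenzmann \cite{HL} proved local well-posedness for $s>1/4$, and for $s>0$ if the data are radial, with uniqueness in a Bourgain space. They also showed that the flow map cannot be $C^3$ on $H^s$ for $s<1/4$. We show that solutions nevertheless exist below $1/4$, and we remove the auxiliary space from the uniqueness statement.

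By Hardy's inequality, the nonlinearity maps $L^2$ continuously into $H^{-1}$. A \emph{weak solution} is a weakly continuous map $u:[0,T]\to L^2$ that satisfies \eqref{eq:bs} in distributions. It is \emph{admissible} if $M(u(t))\leq M(u(0))$ for all $t$. Because of the symmetry $u(t)\mapsto\overline{u(-t)}$, we only discuss positive times.

\begin{thm}\label{thm:ex}
Let $m\geq0$, $\frac16<s\leq\frac14$ and $R,\eta>0$. There is $T>0$ such that, for every $\phi\in H^s(\R^3)$ with $\|\phi\|_{H^s}<R$, problem \eqref{eq:bs} has a solution $u\in C([0,T];H^s)$ with constant mass and
\begin{equation}\label{eq:apriori}
\sup_{0\leq t\leq T}\|u(t)\|_{H^s}\leq(1+\eta)\|\phi\|_{H^s}.
\end{equation}
If $\phi\in H^1$, then $u\in C([0,T];H^1)$. Any sequence of these $H^1$ solutions whose data converge in $H^s$ is relatively compact in $C([0,T];H^s)$.
\end{thm}

Lenzmann \cite{L} proved local well-posedness for $s\geq1/2$. He also showed that these solutions are global if $M(\phi)<M_c$, where $M_c$ is the mass of the ground state of $\sqrt{-\Delta}\,Q+Q=(|x|^{-1}*Q^2)Q$. Cho and Ozawa \cite{CO} went slightly below $1/2$. To our knowledge, the range $s>1/4$ of \cite{HL} is the largest published one in which solutions exist for all data; compare the discussion in \cite{BFG}.

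The exponent $1/6$ in Theorem \ref{thm:ex} cannot be lowered.

\begin{thm}\label{thm:sharp}
Let $m\geq0$ and $0<s<\frac16$. There are $\eta>0$, times $t_n\to0^+$ and smooth solutions $u_n\in C(\R;H^1)$ of \eqref{eq:bs} such that
\[
\|u_n(0)\|_{H^s}\to0,\qquad \|u_n(t_n)\|_{H^s}>(1+\eta)\|u_n(0)\|_{H^s}.
\]
\end{thm}

The next result makes both parts of \cite[Theorem 1.1]{HL} unconditional. The competing solution need not have any positive regularity.

\begin{thm}\label{thm:un}
Let $m\geq0$ and let $u\in L^\infty([0,T];H^s)$ be a weak solution.
\begin{enumerate}
\item If $s\geq\frac14$, then $u$ has constant mass and is the only admissible weak solution with datum $u(0)$.
\item If $s>0$ and $u$ is radial, then $u$ has constant mass and is the only radial admissible weak solution with datum $u(0)$.
\end{enumerate}
\end{thm}

Below $1/4$ we obtain well-posedness for generic data.

\begin{thm}\label{thm:gen}
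Let $m\geq0$ and consider either of the following cases:
\begin{enumerate}
\item $s,R,T$ are as in Theorem \ref{thm:ex}, $O=\{\|\phi\|_{H^s}<R\}$ and $J=[0,T]$;
\item $s\in\{0\}\cup(\frac16,\frac14]$, $O=\{\phi\in H^s:M(\phi)<M_c\}$ and $J=[0,\infty)$.
\end{enumerate}
There is a dense $G_\delta$ subset $G$ of $O$ such that every $\phi\in G$ has exactly one admissible weak solution $u$ on $J$. The map $\phi\mapsto u$ is continuous from $G$ to $C(J;H^s)$, with the topology of locally uniform convergence.
\end{thm}

We do not settle the endpoint $s=1/6$, or uniqueness for every datum when $s<1/4$. Also, Theorem \ref{thm:sharp} gives growth by a fixed factor, so it does not exclude weaker bounds than \eqref{eq:apriori} below $1/6$.

The two exponents have a simple heuristic explanation. A wave of frequency $\lambda$ and mass $\varepsilon=\lambda^{-2s}$ can bind itself transversally within time $(\varepsilon^2\lambda)^{-1}$, which is short if $s<1/4$. Its frequency changes only after time $(\varepsilon^3\lambda)^{-1}$, which is short only if $s<1/6$.

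The proof of Theorem \ref{thm:ex} combines dispersive estimates on frequency-dependent time intervals, as in Koch--Tzvetkov \cite{KTz}, with an almost conserved energy in the spirit of the $I$-method \cite{CKSTT}. Koch--Tataru \cite{KT} and Christ--Colliander--Tao \cite{CCT} obtained a priori bounds for the cubic Schr\"odinger equation by a strategy of this kind. Our linear estimates are relatives of the improved Strichartz estimates of Klainerman--Tataru \cite{KlT}. Theorem \ref{thm:un} uses the weak-strong argument of fluid mechanics together with a Bona--Smith regularization \cite{BS}. For that argument, and for Baire category arguments of the kind used in Theorem \ref{thm:gen}, see \cite{Li}.

Section \ref{s:ex} contains the proof of Theorem \ref{thm:ex}, Section \ref{s:un} those of Theorems \ref{thm:un} and \ref{thm:gen}, and Section \ref{s:sharp} that of Theorem \ref{thm:sharp}.

\section{Existence}\label{s:ex}

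Constants may depend on $m$ and $s$. We write $\lb f,g\rb=\int f\bar g$, $D=-i\nabla$, $\omega=\sqrt{m^2+|D|^2}$ and $U(t)=e^{-it|D|}$. Note that $0\leq\omega-|D|\leq m$. Fix a radial $\beta\in C_c^\infty(\{|\xi|<2\})$ with $0\leq\beta\leq1$ and $\beta=1$ for $|\xi|\leq1$. For real $N\geq1$ let $P_{\leq N}=\beta(D/N)$. Put $P_1=P_{\leq1}$ and $P_N=P_{\leq N}-P_{\leq N/2}$ for $N\geq2$. We set
\[
V(a,b)=|x|^{-1}*(a\bar b),\qquad \cN(a,b,c)=V(a,b)c,
\]
and abbreviate $V[a]=V(a,a)$ and $\cN(a)=\cN(a,a,a)$. We work with the norms
\[
\|f\|_{K_j}=\sup_{y\in\R^3}\big\||x-y|^{-j/2}f\big\|_2,\qquad j=1,2.
\]
They are translation invariant, so convolution with an $L^1$ kernel is bounded on them.

We use two classical results. First, if $w$ is an $A_2$ weight, then the Hilbert transform is bounded on $L^2(w)$ \cite{HMW} and the Littlewood--Paley inequalities hold in $L^2(w)$ \cite{Ku}. Since $|x|^{-j}\in A_2(\R^3)$, this gives
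\begin{equation}\label{eq:LP}
\|f\|_{K_j}^2\ls\sum_{\lambda\geq1\text{ dyadic}}\|P_\lambda f\|_{K_j}^2 .
\end{equation}
Second, if $|\partial^\alpha q(\xi)|\leq C_\alpha\lb\xi\rb^{1-|\alpha|}$ for all $\alpha$, and $W$ is bounded and Lipschitz, then
\begin{equation}\label{eq:CM}
\|[q(D),W]\|_{L^2\to L^2}\ls\|\nabla W\|_\infty ,
\end{equation}
with a constant depending only on the $C_\alpha$. This is the commutator theorem of Calder\'on and Coifman--Meyer \cite{Ca,CM}. The estimate is invariant under $q\mapsto Nq(\cdot/N)$. Hence it holds for $\omega$ uniformly in $m>0$, and in the limit for $m=0$.

\subsection{Linear estimates and strong solutions}

\begin{lem}\label{lem:K}
We have
\begin{equation}\label{eq:K}
\begin{gathered}
\|f\|_{K_1}^2\leq\|f\|_2\|f\|_{K_2},\qquad \|f\|_{K_2}\leq2\|\nabla f\|_2,\\
\|P_{\leq N}f\|_\infty\ls N^{1/2}\|f\|_{K_2}.
\end{gathered}
\end{equation}
For each $i\in\{1,2,3\}$ and $0\leq\sigma\leq1$,
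\begin{align}
\|\cN(a_1,a_2,a_3)\|_2&\leq\|a_i\|_{K_2}\prod_{k\neq i}\|a_k\|_2,\label{eq:N1}\\
|\lb\cN(a,b,c),f\rb|&\leq\|a\|_2\|b\|_2\|c\|_2\|f\|_{K_2},\label{eq:N2}\\
\|\cN(a,b,c)\|_{H^\sigma}&\ls\|V(|a|,|b|)\|_\infty\|c\|_{H^\sigma}.\label{eq:N3}
\end{align}
Here $\|V(|a|,|b|)\|_\infty\leq\min\{\|a\|_{K_1}\|b\|_{K_1},\|a\|_{K_2}\|b\|_2\}$.
\end{lem}

\begin{proof}
Everything except \eqref{eq:N3} follows directly from the inequalities of Cauchy--Schwarz, Hardy and Minkowski. For \eqref{eq:N3}, write $a\bar b$ as a combination of four nonnegative functions $\rho\leq|ab|$. By interpolation it suffices to show that a bounded $W=|x|^{-1}*\rho$ acts on $H^1$ with norm $\ls\|W\|_\infty$. After mollification we may assume that $W$ is smooth. For $f\in C_c^\infty$,
\begin{align*}
0&\leq\int(-\Delta W)(\|W\|_\infty-W)|f|^2\\
&\leq-\|f\nabla W\|_2^2+2\|W\|_\infty\|f\nabla W\|_2\|\nabla f\|_2 .
\end{align*}
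Thus $\|f\nabla W\|_2\leq2\|W\|_\infty\|\nabla f\|_2$, as required.
\end{proof}

\begin{lem}\label{lem:disp}
Let $\chi\in\{\beta,\beta^2\}$. Uniformly in $y,y'\in\R^3$,
\[
\big\||x-y|^{-j/2}U(t)\chi(D/N)|x-y'|^{-j/2}\big\|_{L^2\to L^2}\ls
\begin{cases}
(N/|t|)^{1/2},&j=1,\\[2pt]
N^2\,\dfrac{\log(2+N|t|)}{1+N|t|},&j=2.
\end{cases}
\]
\end{lem}

\begin{proof}
By scaling, let $N=1$. The kernel of $U(t)\chi(D)$ is
\[
k_t(x)=\frac c{|x|}\big(G(t-|x|)-G(t+|x|)\big),\qquad G(\tau)=\int_0^\infty e^{-i\tau\rho}\rho\chi(\rho)\,d\rho .
\]
Integration by parts gives $|G|\ls\lb\tau\rb^{-2}$ and $|G'|\ls\lb\tau\rb^{-3}$. Using the first bound for $|x|\geq|t|/2$ and the second otherwise, we get $|k_t(x)|\ls|t|^{-1}\lb|x|-|t|\rb^{-2}$. Any sphere meets a ball $B$ of radius $r$ in area $\ls r^2$. Therefore
\[
\int_B|k_t|\ls|t|^{-1}r^2\theta_r^2,\qquad\theta_r=\min\{1,r\}^{1/2}.
\]
By Schur's test and unitarity, $U(t)\chi(D)$ maps $L^2(|x-y'|\sim r')$ to $L^2(|x-y|\sim r)$ with norm $\ls\min\{1,|t|^{-1}rr'\theta_r\theta_{r'}\}$. The norm in the lemma is thus controlled by the largest row sum of the symmetric matrix
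\[
(rr')^{-j/2}\min\{1,|t|^{-1}rr'\theta_r\theta_{r'}\},\qquad r,r'\in2^{\mathbb Z}.
\]
For $j=1$ the row sums are $\ls|t|^{-1/2}$. For $j=2$ they are
\[
\ls|t|^{-1}\theta_r\log\big(2+|t|/(r\theta_r)\big)\ls|t|^{-1}\log(2+|t|).
\]
If $j=2$ and $|t|\leq1$, we use Hardy's inequality on both sides instead.
\end{proof}

\begin{lem}\label{lem:str}
Let $I=[t_0,t_1]$ with $|I|\leq1$, and let $N\geq3$. Then
\begin{align}
\|U(t)\phi\|_{L^2_IK_1}&\ls|I|^{1/4}\|\phi\|_{H^{1/4}},\label{eq:S1}\\
\|U(t)\phi\|_{L^2_IK_2}&\ls\log N\,\big(\|\phi\|_{H^{1/2}}+N^{-1/2}\|\phi\|_{H^1}\big).\label{eq:S2}
\end{align}
Moreover, $z(t)=\int_{t_0}^tU(t-t')P_{\leq N}\cN(h(t'))\,dt'$ satisfies
\begin{equation}\label{eq:S3}
\begin{split}
\|z\|_{L^\infty_IL^2}&\ls|I|^{1/2}N^{1/2}\log N\,\|h\|_{L^\infty_IL^2}^3,\\
\|z\|_{L^\infty_IK_2}&\ls N\log^2N\,\|h\|_{L^\infty_IL^2}^3.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
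For a measurable path $y(t)$, apply the $TT^*$ argument to the map $\phi\mapsto|x-y(t)|^{-j/2}U(t)P_{\leq\lambda}\phi$. Lemma \ref{lem:disp} and Young's inequality give
\begin{align*}
\|U(t)P_{\leq\lambda}\phi\|_{L^2_IK_1}^2&\ls(\lambda|I|)^{1/2}\|\phi\|_2^2,\\
\|U(t)P_{\leq\lambda}\phi\|_{L^2_IK_2}^2&\ls\lambda\log^2(2\lambda)\|\phi\|_2^2 .
\end{align*}
Now \eqref{eq:S1} and \eqref{eq:S2} follow from \eqref{eq:LP}, since $P_\lambda=P_{\leq2\lambda}P_\lambda$ and $\lambda\log^2(2\lambda)\ls(\lambda+\lambda^2/N)\log^2N$. The first bound in \eqref{eq:S3} follows by duality from \eqref{eq:N2} and \eqref{eq:S2}. For the second, write $\cN(h)=\int|h(y')|^2|x-y'|^{-1}h\,dy'$ and integrate Lemma \ref{lem:disp} in $y'$ and $t'$.
\end{proof}

By Minkowski's inequality, \eqref{eq:S1} and \eqref{eq:S2} extend to solutions of $(i\partial_t-|D|)v=G$, with $\|v(t_0)\|_{H^\sigma}+\|G\|_{L^1_IH^\sigma}$ in place of $\|\phi\|_{H^\sigma}$. This gives the auxiliary local theory that we need.

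\begin{pro}\label{pro:strong}
Each $\phi\in H^{1/4}$ has a unique maximal solution $u\in C([0,T^*);H^{1/4})\cap L^2_{\rm loc}([0,T^*);K_1)$, called the strong solution. If $T^*<\infty$, then $\|u(t)\|_{H^{1/4}}\to\infty$ as $t\to T^*$. For $T<T^*$, the solution map into $C([0,T];H^{1/4})\cap L^2K_1$ is defined and Lipschitz near $\phi$. If $\phi\in H^\sigma$ with $\frac14\leq\sigma\leq1$, then $u\in C([0,T];H^\sigma)$ and
\begin{equation}\label{eq:pers}
\|u\|_{L^\infty H^\sigma}+\|\cN(u)\|_{L^1H^\sigma}\ls\exp\big(C\|u\|_{L^2K_1}^2\big)\|\phi\|_{H^\sigma}.
\end{equation}
\end{pro}

\begin{proof}
Write \eqref{eq:bs} as $(i\partial_t-|D|)u=(\omega-|D|)u-\cN(u)$ and use the norm $\|u\|_{L^\infty_IH^{1/4}}+|I|^{-1/4}\|u\|_{L^2_IK_1}$. By \eqref{eq:S1} and \eqref{eq:N3}, the linear and trilinear Duhamel terms have norms $O(|I|)$ and $O(|I|^{1/2})$. The contraction principle applies for $|I|\leq c(1+\|\phi\|_{H^{1/4}})^{-4}$, and iteration gives the first three claims. Finally, $u$ solves a linear equation whose potential acts on $H^\sigma$ with norm $\ls\|u(t)\|_{K_1}^2$. Gronwall's lemma gives \eqref{eq:pers}.
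\end{proof}

\subsection{Almost conservation}

In this subsection $\frac16<s\leq\frac14$, and $u$ is a solution with
\begin{equation}\label{eq:hyp}
u\in C([0,T];H^1),\qquad T\leq T_0,\qquad\|u\|_{L^\infty H^s}\leq A .
\end{equation}
Constants may depend on $A$ and $T_0$, but not on any higher norm of $u$.

\begin{lem}\label{lem:short}
For $N\geq3$ we have $\|P_{\leq N}u\|_{L^2([0,T];K_2)}\ls N^{1-3s}\log^2N$.
\end{lem}

\begin{proof}
Put $v=P_{\leq N}u$, $h=u-v$ and $L=\log N$. For $\frac14\leq\sigma\leq1$ we have $\|v\|_{H^\sigma}+N^\sigma\|h\|_2\ls N^{\sigma-s}$. Let $0<\delta<1$ and let $I\subset[0,T]$ satisfy
\[
|I|^{1/2}\leq\delta N^{2s-1/2}L^{-1}.
\]
Set $X=\|v\|_{L^2_IK_1}$, $Y=N^{s-1/2}L^{-1}\|v\|_{L^2_IK_2}$ and $Z=X^2+\delta Y$. With $z$ as in Lemma \ref{lem:str}, the function $\tilde v=v-iz$ solves $(i\partial_t-|D|)\tilde v=G$, where
\[
G=(\omega-|D|)v-P_{\leq N}\Big[\big(V[v]+2\re V(v,h)\big)(v+h)+V[h]v\Big].
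\]
We estimate $(V[v]+2\re V(v,h))v$ in $H^\sigma$ by \eqref{eq:N3}. The other terms in the bracket are estimated in $L^2$ by \eqref{eq:N1} and \eqref{eq:N3}, and $P_{\leq N}$ then costs $N^\sigma$. This gives
\[
\|G\|_{H^\sigma}\ls N^{\sigma-s}\big(1+\|v\|_{K_1}^2+N^{-s}\|v\|_{K_2}\big),
\]
so $\|G\|_{L^1_IH^\sigma}\ls N^{\sigma-s}(1+Z)$. By \eqref{eq:S1} and \eqref{eq:S2},
\[
\|\tilde v\|_{L^2_IK_1}\ls\delta^{1/2}(1+Z),\qquad\|\tilde v\|_{L^2_IK_2}\ls LN^{1/2-s}(1+Z).
\]
By \eqref{eq:S3} and \eqref{eq:K},
\[
\|z\|_{L^\infty_IL^2}\ls\delta N^{-s},\qquad\|z\|_{L^2_IK_2}\ls\delta LN^{1/2-s},\qquad\|z\|_{L^2_IK_1}^2\ls\delta^3 .
\]
Hence $Y\ls1+Z$ and $Z\ls\delta(1+Z)^2$. As a function of the right endpoint of $I$, the quantity $Z$ is continuous and starts at $0$. For a small fixed $\delta$ we conclude that $Z\leq1$ and $Y\ls1$. Now cover $[0,T]$ by $O(N^{1-4s}L^2)$ such intervals and add the squares.
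\end{proof}

For real $N\geq N_*:=16+m$ define
\[
g_N(\xi)=\beta(\xi/2N)\big(\omega(\xi)-N\big),\qquad e_N(f)=\lb(1+N+g_N(D))f,f\rb .
\]
The symbol $N+g_N$ equals $\omega$ for $|\xi|\leq2N$ and $N$ for $|\xi|\geq4N$, and
\[
e_N(f)\sim\int\min\{\lb\xi\rb,N\}|\hat f(\xi)|^2d\xi .
\]
Consequently, for $0<\sigma<\frac12$ and dyadic $N_1\geq N_*$,
\begin{equation}\label{eq:tail}
\|(1-P_{\leq N_1})f\|_{H^\sigma}^2\ls\sum_{N\geq N_1\text{ dyadic}}N^{2\sigma-1}e_N(f)\ls\|f\|_{H^\sigma}^2 .
\end{equation}
The truncated energy is $\mathcal E_N(u)=\frac12e_N(u)-\frac14\cD(P_{\leq N}u)$.

\begin{pro}\label{pro:flux}
Let $F_N=\sum_{k\geq0}2^{-3k/2}\|P_{\leq2^kN}u\|_{K_2}$. Then
\[
\Big|\frac d{dt}\mathcal E_N(u)\Big|\ls N^{-1}e_N(u)F_N^2 .
\]
\end{pro}

\begin{proof}
Write $g=g_N(D)$, $F=F_N$, $\epsilon=N^{-1}e_N(u)$ and $v=P_{\leq N}u$. Let
\[
\Lambda(a,b;c,d)=\lb[g,V(a,b)]c,d\rb=\int a\bar b\,\big(V(c,gd)-V(gc,d)\big),
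\]
so that $\Lambda(a):=\Lambda(a,a;a,a)=2i\im\lb\cN(a),ga\rb$. We have $gv=(\omega-N)v$, and both $\lb\cN(v),v\rb$ and $\lb P_{\leq N}\cN(v),\cN(v)\rb$ are real. The equation therefore gives
\begin{equation}\label{eq:dE}
\frac d{dt}\mathcal E_N(u)=\frac i2\big(\Lambda(u)-\Lambda(v)\big)-\im\lb P_{\leq N}\cN(v),\cN(u)-\cN(v)\rb .
\end{equation}

\emph{Step 1: the operator $g$.} The functions $N^{-1}g_N(N\,\cdot)$ are bounded in $H^2(\R^3)$, so the kernel of $g$ has $L^1$ norm $\ls N$. The symbols $N^{-1}(\omega-g_N)(N\,\cdot)$ satisfy the hypothesis of \eqref{eq:CM} uniformly. Hence \eqref{eq:CM} holds for $g$, uniformly in $N$. Apply it with $W=\min\{|x-y|,r\}$ and use the identity
\[
\lb W^{-1}c,gd\rb-\lb gc,W^{-1}d\rb=\lb[W,g]W^{-1}c,W^{-1}d\rb .
\]
Letting $r\to\infty$, we obtain
\begin{equation}\label{eq:null}
\|V(c,gd)-V(gc,d)\|_\infty\ls\|c\|_{K_2}\|d\|_{K_2}.
\end{equation}

\emph{Step 2: decomposition.} Write $u=\ell+p+h$ with $\ell=P_{\leq N/16}u$ and $h=u-v$. The frequencies of $\ell$ are at most $N/8$, those of $h$ are at least $N$, and
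\[
\|p\|_2^2+\|h\|_2^2\ls\epsilon,\qquad\|\ell\|_{K_2}+\|p\|_{K_2}\ls F,\qquad\|\ell\|_\infty\ls N^{1/2}F .
\]
For $a\in\{\ell,p,h\}$ put $a^\flat=P_{\leq16N}a$ and $a^\sharp=a-a^\flat$. Then $ga=ga^\flat$, $\|a^\flat\|_{K_2}\ls F$ and $\|ga\|_\infty\ls N^{3/2}F$. Suppose that $f$ has frequencies at most $4N$. For $\lambda=2^kN$ with $k\geq5$, the product $f\overline{P_\lambda a}$ has frequencies $\sim\lambda$. By \eqref{eq:K},
\begin{equation}\label{eq:sharp}
\|V(f,a^\sharp)\|_\infty\ls\sum_\lambda\lambda^{-2}\|f\|_\infty\|P_\lambda a\|_\infty\ls N^{-3/2}F\|f\|_\infty .
\end{equation}

\emph{Step 3: quartic terms.} The difference $\Lambda(u)-\Lambda(v)$ is a sum of terms $\Lambda(a,b;c,d)$ with entries in $\{\ell,p,h\}$, at least one of which is $h$. There are three cases.

Suppose first that $a,b\in\{p,h\}$. Then $\|a\bar b\|_1\ls\epsilon$, and
\[
V(c,gd)-V(gc,d)=\big[V(c^\flat,gd^\flat)-V(gc^\flat,d^\flat)\big]+V(c^\sharp,gd)-V(gc,d^\sharp)
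\]
is $O(F^2)$ in $L^\infty$ by \eqref{eq:null} and \eqref{eq:sharp}.

Suppose next that $c,d\in\{p,h\}$ and that one of $a,b$ is $\ell$, say $a=\ell$. By Cauchy--Schwarz, $\|\nabla V(\ell,b^\flat)\|_\infty\leq\|\ell\|_{K_2}\|b^\flat\|_{K_2}\ls F^2$. By \eqref{eq:sharp}, $\|V(\ell,b^\sharp)\|_\infty\ls N^{-1}F^2$. Step 1 shows that $[g,V(\ell,b)]$ has norm $\ls F^2$ on $L^2$, so the term is $O(\epsilon F^2)$.

In the remaining case both pairs contain $\ell$. One pair consists of $\ell$ and $h$, so only frequencies $\geq N/2$ of the Coulomb kernel contribute. The term then vanishes unless the other pair contains $p$ or $h$. If it does, Plancherel's theorem gives the bound
\[
N^{-2}\|a\bar b\|_2\|c\,\overline{gd}-gc\,\bar d\|_2\ls N^{-2}\cdot N^{1/2}F\epsilon^{1/2}\cdot N^{3/2}F\epsilon^{1/2}=\epsilon F^2 .
\]

\emph{Step 4: sextic terms.} The last pairing in \eqref{eq:dE} is a sum of terms
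\[
\lb P_{\leq N}\cN(a_1,a_2,a_3),\cN(a_4,a_5,a_6)\rb ,
\]
where $a_1,a_2,a_3\in\{\ell,p\}$ and at least one of $a_4,a_5,a_6$ is $h$. If all three are $h$, then \eqref{eq:N2} gives the bound
\[
\|h\|_2^3\|\cN(a_1,a_2,a_3)\|_{K_2}\leq\|h\|_2^3\|a_1\|_2\|a_2\|_{K_2}\|a_3\|_{K_2}\ls\epsilon F^2 .
\]
If exactly two are $h$, mark these two. If exactly one is $h$, the term vanishes by Fourier support unless some entry is $p$; mark $h$ and one $p$. In both cases each triple has an unmarked entry, which is $\ell$ or $p$. Use \eqref{eq:N1} with that entry in $K_2$. The marked entries contribute $\epsilon$, so the term is $O(\epsilon F^2)$.
\end{proof}

\begin{pro}\label{pro:ap}
Assume \eqref{eq:hyp} and put $\phi=u(0)$. There is $N_0=N_0(A,T_0)$ such that
\begin{equation}\label{eq:env}
\sup_te_N(u(t))\leq2e_N(\phi)+CN^{1-4s}\qquad(N\geq N_0).
\end{equation}
For every $\theta>0$ there is $T_1=T_1(A,\theta)>0$ such that, if $T\leq T_1$,
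\begin{equation}\label{eq:norm}
\sup_t\big|\|u(t)\|_{H^s}^2-\|\phi\|_{H^s}^2\big|\leq\theta\|u\|_{L^\infty H^s}^2 .
\end{equation}
\end{pro}

\begin{proof}
Lemma \ref{lem:short} gives $\int_0^TF_N^2\,dt\ls N^{2-6s}\log^4N$. By the Hardy--Littlewood--Sobolev and Sobolev inequalities, $\cD(f)\ls\|f\|_{H^{1/4}}^4$. Proposition \ref{pro:flux} thus implies
\begin{equation}\label{eq:inc}
|e_N(u(t))-e_N(\phi)|\ls N^{1-6s}\log^4N\,\sup_{t'}e_N(u(t'))+N^{1-4s}\|u\|_{L^\infty H^s}^4 .
\end{equation}
Since $s>\frac16$, the first term can be absorbed for large $N$. This proves \eqref{eq:env}.

For \eqref{eq:norm}, take $T_0=1$ and $N_1\geq N_*$, and set
\[
w(\xi)=\int_{N_1}^\infty(N+g_N(\xi))N^{2s-2}\,dN .
\]
If $m=0$, the integral over $(0,\infty)$ equals $c|\xi|^{2s}$ by homogeneity, with $c>0$. The integral over $(0,N_1)$ is constant for $|\xi|\geq4N_1$. Passing to $m>0$ changes $g_N$ by $O(\lb\xi\rb^{-1})$. Therefore
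\[
\lb\xi\rb^{2s}=c^{-1}w(\xi)+c'+r(\xi),\qquad|r(\xi)|\leq C(N_1)\lb\xi\rb^{-1},
\]
with a constant $c'$, which does not contribute to \eqref{eq:norm} because mass is conserved.

The right side of \eqref{eq:inc} is $\ls N^{2-8s}\log^4N\,\|u\|_{L^\infty H^s}^2$. Hence $\lb w(D)u,u\rb$ varies by at most
\[
C\|u\|_{L^\infty H^s}^2\int_{N_1}^\infty N^{-6s}\log^4N\,dN .
\]
By \eqref{eq:N2} and \eqref{eq:K}, $|\frac d{dt}\lb r(D)u,u\rb|\leq C(N_1)\|u\|_2^4$. It remains to choose $N_1$ large and then $T_1$ small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ex}}

We may assume $\eta\leq1$. Let $A=3R$, $\theta=1-(1+\eta)^{-2}$ and $T=T_1(A,\theta)$.

First let $\phi\in H^1$, and let $u$ be the strong solution. As long as $t\leq T$ and $\|u\|_{H^s}\leq A$, estimate \eqref{eq:norm} gives $\|u\|_{H^s}\leq(1+\eta)\|\phi\|_{H^s}<2R$. By continuity this holds on $[0,T]\cap[0,T^*)$. The dyadic sum $\sum N^{-1/2}N^{1-4s}$ converges, so \eqref{eq:env} and \eqref{eq:tail} bound $u$ in $H^{1/4}$ on that interval. Thus $T^*>T$.

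Next let $u_n$ be such solutions, with data converging in $H^s$. By \eqref{eq:env} and \eqref{eq:tail},
\begin{equation}\label{eq:tight}
\lim_{N\to\infty}\sup_{n,t}\|(1-P_{\leq N})u_n(t)\|_{H^s}=0 .
\end{equation}
By \eqref{eq:CM}, $|\frac d{dt}\int(1-\beta(x/r))|u_n|^2dx|\ls r^{-1}$. So the mass outside large balls is small, uniformly in $n$ and $t$. Finally, $\partial_tu_n$ is bounded in $H^{-1}$ by \eqref{eq:N2}. The theorems of Rellich and Arzel\`a--Ascoli show that $(u_n)$ is relatively compact in $C([0,T];H^s)$.

For general $\phi$, apply this to the data $P_{\leq n}\phi$. Since $\cN:L^2\to H^{-1}$ is continuous, any limit point solves \eqref{eq:bs}. It has constant mass and satisfies \eqref{eq:apriori}. \qed

\section{Uniqueness}\label{s:un}

\begin{lem}\label{lem:rel}
Let $u\in C([0,T];H^1)$ be a solution, let $v$ be an admissible weak solution, and put $w=v-u$. Then
\[
\|w(t)\|_2^2\leq\|w(0)\|_2^2+\int_0^t\Big(4\|u\|_{K_1}^2\|w\|_2^2+2\int V[w]\,|u||w|\,dx\Big)dt' .
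\]
\end{lem}

\begin{proof}
We have $u\in C^1L^2$ and $v\in W^{1,\infty}H^{-1}$, so
\[
\frac d{dt}\re\lb v,u\rb=-\int(V[v]-V[u])\im(w\bar u).
\]
Insert this in $\|w\|_2^2=M(v)+M(u)-2\re\lb v,u\rb$ and use admissibility. Since $|V[v]-V[u]|\leq2V(|u|,|w|)+V[w]$, it remains to note that
\[
\iint\frac{|uw|(x)\,|uw|(y)}{|x-y|}\leq\iint\frac{|u(x)|^2|w(y)|^2}{|x-y|}\leq\|u\|_{K_1}^2\|w\|_2^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:un}: general data}

We prove a stability statement.

\begin{pro}\label{pro:stab}
Let $u$ be a strong solution on $[0,T]$ with datum $\phi\in H^{1/4}$. For every $\varepsilon>0$ there is $\delta>0$ such that each admissible weak solution $v$ on $[0,T']\subset[0,T]$ with $\|v(0)-\phi\|_2<\delta$ satisfies $\sup_t\|v(t)-u(t)\|_2<\varepsilon$.
\end{pro}

\begin{proof}
For large dyadic $N$, let $u^N$ be the strong solution with datum $\phi_N=P_{\leq N}\phi$. By Proposition \ref{pro:strong}, $u^N\in C([0,T];H^1)$, $u^N\to u$ in $C([0,T];L^2)$, and $\|u^N\|_{L^2K_1}^2\leq A$ uniformly in $N$. By \eqref{eq:S2} and \eqref{eq:pers},
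\[
B_N:=\|u^N\|_{L^1K_2}\ls\log N\,\|\phi_N\|_{H^{1/2}}\ls\log N\;e_N(\phi)^{1/2}.
\]
Also $\|\phi-\phi_N\|_2\ls N^{-1/2}e_N(\phi)^{1/2}$. Over dyadic $N$, the series $\sum N^{-1/2}e_N(\phi)$ converges by \eqref{eq:tail}, whereas $\sum1/\log N$ diverges. Hence
\begin{equation}\label{eq:good}
\liminf_{N\to\infty}B_N\|\phi-\phi_N\|_2=0 .
\end{equation}

Apply Lemma \ref{lem:rel} to $w=v-u^N$ and call its right side $Y(t)$. By \eqref{eq:N1},
\[
Y'\leq\big(4\|u^N\|_{K_1}^2+2\|u^N\|_{K_2}Y^{1/2}\big)Y .
\]
As long as $B_NY^{1/2}\leq1$, this gives $Y\leq e^{4A+2}Y(0)$. By continuity,
\[
e^{2A+1}B_N\|w(0)\|_2<1\quad\Longrightarrow\quad\sup_t\|w(t)\|_2\leq e^{2A+1}\|w(0)\|_2 .
\]
We have $\|w(0)\|_2\leq\delta+\|\phi-\phi_N\|_2$. Choose $N$ large along a sequence realizing \eqref{eq:good}, and then choose $\delta$ small.
\end{proof}

Now let $u\in L^\infty H^{1/4}$ be a weak solution. We have
\begin{equation}\label{eq:mass}
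M(P_{\leq N}u(t))-M(P_{\leq N}u(0))=-2\int_0^t\im\lb V[u]u,P_{\leq N}^2u\rb\,dt' .
\end{equation}
By the Hardy--Littlewood--Sobolev inequality, $V[u]u$ is bounded in $H^{-1/4}$. The right side therefore tends to $0$, and $u$ has constant mass. By Proposition \ref{pro:stab}, $u$ equals the strong solution while the latter exists. The blowup criterion gives $T^*>T$, and Proposition \ref{pro:stab} proves part (1). \qed

\subsection{Proof of Theorem \ref{thm:un}: radial data}

We may assume $0<s\leq\frac14$. For radial $f$, Newton's theorem gives
\begin{equation}\label{eq:newton}
|x|V[f](x)=\int\min\Big\{1,\frac{|x|}{|y|}\Big\}|f(y)|^2dy,\qquad\|f\|_{K_1}^2=\int\frac{|f(y)|^2}{|y|}\,dy .
\end{equation}
To $f$ we associate the odd function $\psi(x)=xf(|x|)$ on $\R$. This map is a multiple of an isometry $H^\sigma_{\rm rad}(\R^3)\to H^\sigma_{\rm odd}(\R)$, and it intertwines radial Fourier multipliers. Let $\Pi$ be the projection to positive frequencies on $\R$. With $\zeta=\Pi\psi$ we have $\psi(x)=\zeta(x)-\zeta(-x)$.

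The free wave $U(t)f$ corresponds to $\zeta(x-t)-\zeta(-x-t)$. The difference characterization of $\dot H^s(\R)$ then yields the classical weighted estimate
\begin{equation}\label{eq:kato}
\big\||x|^{-1/2-s}U(t)f\big\|_{L^2(\R^{1+3})}^2=c\int_\R\frac{\|\zeta(\cdot+2x)-\zeta\|_2^2}{|x|^{1+2s}}\,dx\ls\|f\|_{H^s}^2 .
\end{equation}
Since $|x|^{-1}\leq|I|^s|x|^{-1-2s}+|I|^{-1/2}$, we get $\|U(t)f\|_{L^2_IK_1}\ls|I|^{s/2}\|f\|_{H^s}$ for $|I|\leq1$. With this in place of \eqref{eq:S1}, Proposition \ref{pro:strong} holds with $H^s_{\rm rad}$ in place of $H^{1/4}$ and with $s\leq\sigma\leq1$. By \eqref{eq:pers} and \eqref{eq:kato}, these strong solutions satisfy $|x|^{-1/2-s}u\in L^2_{t,x}$, locally uniformly in the datum.

Weak solutions obey a complementary bound.

\begin{lem}\label{lem:mor}
There is $\epsilon=\epsilon(s)>0$ with the following property. Let $v$ be a radial weak solution on $[0,T]$, and suppose that $|x|V[v(t)]\leq\epsilon$ for all $t$ and all $|x|\leq r_0$, with some $r_0>0$. Then $|x|^{s-1/2}v\in L^2([0,T]\times\R^3)$.
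\end{lem}

\begin{proof}
Let $\psi$ and $\zeta$ correspond to $v$, and regard $V=V[v]$ as an even function on $\R$. Then
\[
(\partial_t+\partial_x)\zeta=i\Pi(V\psi)-i(\omega-|D|)\zeta\quad\text{in }H^{-1}(\R).
\]
The distribution $V\psi$ is odd, and $xV\psi\in L^2$ by \eqref{eq:newton}. Its Fourier transform is thus continuous and vanishes at $0$, which gives $x\Pi(V\psi)=\Pi(xV\psi)$. In particular $(\partial_t+\partial_x)\zeta$ is locally square integrable on $\{x\neq0\}$, and the chain rule applies to $|\zeta|^2$ there.

For $0<\nu<1$ put $w_\nu=(|x|+\nu)^{2s-1}$ and $a(x)=xw_\nu(x)\beta(|x|)$. Then $|a|\leq C$ and $a'\geq2sw_\nu-C$, uniformly in $\nu$. We test the equation for $|\zeta|^2$ with $a$. This is allowed because $a$ is Lipschitz and $a(0)=0$, so that a cutoff at $|x|\sim\delta$ produces an error $O_\nu(\iint_{|x|\ls\delta}|\zeta|^2)\to0$. We obtain
\[
2s\iint w_\nu|\zeta|^2\leq C(v,T)+2\iint w_\nu|\zeta|\,|\Pi(xV\psi)| .
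\]
The weights $w_\nu$ are rescalings of a single $A_2$ weight. Hence
\[
\iint w_\nu|\Pi(xV\psi)|^2\leq C_s\,\epsilon^2\iint w_\nu|\zeta|^2+C(v,T,r_0).
\]
For small $\epsilon$ we can absorb the first term. Then let $\nu\to0$.
\end{proof}

Let $u$ be a radial strong solution on $[0,T]$ with datum $\phi\in H^s$, and let $v$ be a radial admissible weak solution with the same datum. Weak continuity and admissibility give $v(t)\to\phi$ in $L^2$ as $t\to0$. By \eqref{eq:newton}, Lemma \ref{lem:mor} applies on some interval $[0,t_1]$.

Let $u^N$ be the solution with datum $P_{\leq N}\phi$, and put $w=v-u^N$. By \eqref{eq:newton},
\[
\int V[w]|u^N||w|\leq\|w\|_2^2\Big(\|u^N\|_{K_1}^2+\big\||x|^{-1/2-s}u^N\big\|_2\big\||x|^{s-1/2}v\big\|_2\Big).
\]
The bracket is bounded in $L^1(0,t_1)$, uniformly for large $N$. Lemma \ref{lem:rel} and Gronwall's lemma give $\|w(t)\|_2\leq C\|w(0)\|_2\to0$. So $v=u$ on $[0,t_1]$. At any time at which $v=u$ we have $M(v)=M(\phi)$, and the argument can be restarted. By weak continuity, $v=u$ on $[0,T]$.

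Finally, let $u\in L^\infty H^s_{\rm rad}$ be a weak solution. By \eqref{eq:newton} and Hardy's inequality, $V[u]\ls|x|^{2s-1}$. Lemma \ref{lem:mor} gives $u\in L^2_tL^2(|x|^{2s-1}dx)$. The weight belongs to $A_2(\R^3)$, so $P_{\leq N}^2u\to u$ in this space. By \eqref{eq:mass}, $u$ has constant mass. As before, $u$ is the strong solution on all of $[0,T]$, and part (2) follows. \qed

\subsection{Proof of Theorem \ref{thm:gen}}

Put $J_j=J\cap[0,j]$. Each $\psi\in O\cap H^1$ has a solution $u_\psi\in C(J;H^1)$, by Theorem \ref{thm:ex} in case (1) and by \cite{L} in case (2).

Suppose that $\psi_n,\psi\in O\cap H^1$ and $\psi_n\to\psi$ in $H^s$. We claim that $u_{\psi_n}\to u_\psi$ in $C(J_j;H^s)$. Proposition \ref{pro:stab} gives convergence in $C(J_j;L^2)$, which settles $s=0$. For $s>\frac16$, let $A=1+\|u_\psi\|_{C(J_j;H^s)}$. Let $[0,t_n]\subset J_j$ be the largest interval on which $\|u_{\psi_n}\|_{H^s}\leq A$. By \eqref{eq:env}, the bound \eqref{eq:tight} holds on these intervals, so $\|u_{\psi_n}-u_\psi\|_{C([0,t_n];H^s)}\to0$. Hence $[0,t_n]=J_j$ for large $n$, which proves the claim.

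For each $\psi\in O\cap H^1$ and $j\geq1$ there is therefore an open ball $B_{\psi,j}\subset O$ about $\psi$ such that:
\begin{enumerate}
\item[(a)] solutions with data in $B_{\psi,j}\cap H^1$ are within $1/j$ of $u_\psi$ in $C(J_j;H^s)$;
\item[(b)] admissible weak solutions with data in $B_{\psi,j}$ are within $1/j$ of $u_\psi$ in $L^\infty(J_j;L^2)$.
\end{enumerate}
The set $G=\bigcap_j\bigcup_\psi B_{\psi,j}$ is a $G_\delta$ containing $O\cap H^1$, so it is dense. Let $\phi\in G$. By (a), the solutions with $H^1$ data tending to $\phi$ converge in $C(J;H^s)$. The limit is a solution with constant mass and, again by (a), it depends continuously on $\phi\in G$. By (b), two admissible weak solutions with datum $\phi$ differ by at most $2/j$ on $J_j$ for every $j$, so they coincide. \qed

\section{Optimality: Proof of Theorem \ref{thm:sharp}}\label{s:sharp}

We show that a self-bound wave packet cannot remain monochromatic. Conservation of mass and momentum then forces its $H^s$ norm to drop, and time reversal turns this into growth.

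Write $X=(z,y)\in\R\times\R^2$. Choose a real Schwartz function $a$ with compactly supported Fourier transform such that
\[
\|a\|_2=1,\qquad\|\nabla_ya\|_2^2<\cD(a).
\]
The last condition is achieved by dilation. Fix $3<\alpha<1/(2s)$, and let $\lambda=\varepsilon^{-\alpha}$ with $\varepsilon\to0$. Under the substitution
\[
u(t,x)=\varepsilon^{1/2}(\varepsilon\lambda)^{3/2}\psi(\tau,X),\qquad\tau=\varepsilon^3\lambda t,\quad X=\varepsilon\lambda(x-te_1),
\]
equation \eqref{eq:bs} becomes
\begin{equation}\label{eq:scaled}
i\varepsilon\partial_\tau\psi=\cT\psi-V[\psi]\psi,
\end{equation}
where
\[
p=\varepsilon D_z,\qquad\Omega=\sqrt{p^2+\varepsilon^2|D_y|^2+m^2\lambda^{-2}},\qquad\cT=\varepsilon^{-2}(\Omega-p)\geq0 .
\]
We take $\psi(0)=e^{iz/\varepsilon}a$. Then $M(u)=\varepsilon$, so $u$ is smooth and global by \cite{L}. Write $\lb B\rb=\lb B\psi(\tau),\psi(\tau)\rb$, $\rho=|\psi|^2$, $V=V[\psi]$ and $\cH=L^2_zH^{1/2}_y$. Uniformly in time,
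\begin{equation}\label{eq:Hs}
\|u(t)\|_{H^s}^2=\varepsilon\lambda^{2s}\big(\lb\Omega^{2s}\rb+o(1)\big),
\end{equation}
and $\lb\Omega^{2s}\rb\to1$ at $\tau=0$.

\begin{lem}\label{lem:bound}
There is $c_0>0$ such that, for small $\varepsilon$ and all $\tau$,
\[
c_0\leq\cD(\psi)\ls1,\qquad\lb\cT\rb+\|\psi\|_\cH\ls1,\qquad\lb\Omega\rb=1+O(\varepsilon^2).
\]
Moreover, $\int|\partial_zV||f_1||f_2|\,dX\ls\|f_1\|_\cH\|f_2\|_\cH$.
\end{lem}

\begin{proof}
Conservation of momentum gives $\lb p\rb=1$, so $\lb\Omega\rb=1+\varepsilon^2\lb\cT\rb$. The quantity $\lb\cT\rb-\frac12\cD(\psi)$ is also conserved, and it tends to $\frac12(\|\nabla_ya\|_2^2-\cD(a))<0$. Hence $\cD(\psi)\geq c_0+2\lb\cT\rb$.

Hardy's inequality in the plane states that
\begin{equation}\label{eq:H2}
\sup_{y'}\int\frac{\rho(z,y)}{|y-y'|}\,dy\ls\|\psi(z,\cdot)\|_{\dot H^{1/2}(\R^2)}^2 .
\end{equation}
Since $|D_y|^2\leq\cT(\Omega+p)\leq2\cT\Omega$, it follows that
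\[
\lb\cT\rb\leq\cD(\psi)\ls\lb|D_y|\rb\ls\lb\cT\rb^{1/2}\lb\Omega\rb^{1/2}\leq\lb\cT\rb^{1/2}+\varepsilon\lb\cT\rb .
\]
This proves the first three bounds. Next, $\int_{\R^2}|z|(z^2+|y|^2)^{-3/2}dy=2\pi$. By Young's inequality,
\[
\|\partial_zV\|_{L^\infty_zL^2_y}\ls\|\psi\|_{L^2_zL^4_y}^2 .
\]
The last claim follows from $H^{1/2}(\R^2)\subset L^4(\R^2)$.
\end{proof}

\begin{pro}\label{pro:drop}
We have $\limsup_{\varepsilon\to0}\min_{0\leq\tau\leq1}\lb\Omega^{2s}\rb<1$.
\end{pro}

\begin{proof}
Suppose not. Along a sequence $\varepsilon\to0$ we then have $\lb\Omega^{2s}\rb\geq1-o(1)$. Here and below, $o(1)$ is uniform in $\tau\in[0,1]$.

\emph{Step 1: the wave is monochromatic.} By strict concavity,
\[
1+2s(\Omega-1)-\Omega^{2s}\gtrsim\min\{|\Omega-1|,|\Omega-1|^2\}.
\]
The expectation of the left side is $o(1)$ by Lemma \ref{lem:bound}. Hence $\lb|\Omega-1|\rb=o(1)$, and also $\lb|p-1|\rb=o(1)$. If $q$ is bounded and continuous with $q(1)=0$, it follows that $\|q(p)\psi\|_2=o(1)$ and
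\[
\lb|D_y||q(p)|^2\rb\leq\big(2\lb\cT\rb\lb\Omega|q(p)|^4\rb\big)^{1/2}=o(1).
\]
Thus
\begin{equation}\label{eq:mono}
\|q(p)\psi\|_\cH=o(1).
\end{equation}

\emph{Step 2: a transport identity.} Fix $k\in\R$ and $q\in C_c^\infty((\frac12,2))$. We claim that
\begin{equation}\label{eq:transport}
\partial_\tau\lb e^{ikz}q(p)\rb=q'(1)\int e^{ikz}\rho\,\partial_zV\,dX+O(|k|\|q\|_\infty)+o(1),
\end{equation}
where the constant in $O(\cdot)$ is independent of $k$ and $q$. By \eqref{eq:scaled}, the left side is
\[
\frac i\varepsilon\lb[\cT,e^{ikz}]q(p)\rb-\frac i\varepsilon\lb e^{ikz}[V,q(p)]\rb .
\]

Regard $\cT$ as a function of $p$, with $D_y$ as a parameter. Then $[\cT,e^{ikz}]=e^{ikz}(\cT(p+\varepsilon k)-\cT(p))$ and $\partial_p\cT=-\cT/\Omega$. For $p\geq\frac12$ and $\varepsilon|k|\leq\frac14$ this yields
\[
|\cT(p+\varepsilon k)-\cT(p)|\ls\varepsilon|k|\,\cT(p+\varepsilon k)^{1/2}\cT(p)^{1/2}.
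\]
By Cauchy--Schwarz, the first term is $O(|k|\|q\|_\infty\lb\cT\rb)$.

For the second term, write $q(p)=\int\tilde q(\sigma)e^{i\sigma p}d\sigma$ with a Schwartz function $\tilde q$. Since $e^{i\sigma p}$ is translation by $\varepsilon\sigma$ in $z$,
\[
-\frac i\varepsilon e^{ikz}[V,e^{i\sigma p}]=i\sigma\int_0^1e^{-i\varepsilon\theta\sigma k}\,e^{i\theta\sigma p}\big(e^{ikz}\partial_zV\big)e^{i(1-\theta)\sigma p}\,d\theta .
\]
By Lemma \ref{lem:bound} and \eqref{eq:mono}, the expectation of this operator is $O(|\sigma|)$, and for fixed $\sigma$ it equals $i\sigma e^{i\sigma}\int e^{ikz}\rho\,\partial_zV+o(1)$. Dominated convergence in $\sigma$ proves \eqref{eq:transport}.

\emph{Step 3: two consequences.} First take $q=1$ near $p=1$. By \eqref{eq:mono} and \eqref{eq:transport}, $|\int e^{ikz}(\rho(\tau)-a^2)|\leq C|k|\tau+o(1)$. By Fourier inversion and dominated convergence, every $b\in C_c^\infty(\R)$ satisfies
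\[
\sup_{z'}\Big|\int b(z-z')(\rho(\tau)-a^2)\,dX\Big|\leq C_b\tau+o(1).
\]
For $K\geq1$ let $S(z')=\{X:|z|>K\text{ or }|z-z'|<1/K\}$. Using bump functions and $\int\rho=1$, we obtain
\begin{equation}\label{eq:spread}
\sup_{z'}\int_{S(z')}\rho(\tau)\,dX\leq\gamma(K)+C_K\tau+o(1),
\end{equation}
where $\gamma$ depends only on $a$, and $\gamma(K)\to0$ as $K\to\infty$.

Next take $q'(1)=1$ with $\|q\|_\infty$ arbitrarily small, and integrate \eqref{eq:transport} over $[0,1]$. This gives $\int_0^1\int e^{ikz}\rho\,\partial_zV\,dX\,d\tau\to0$ for every $k$. Fourier inversion and symmetrization yield
\[
\int_0^1\iint\frac{(b(z)-b(z'))(z-z')}{|X-X'|^3}\,\rho(X)\rho(X')\,dX\,dX'\,d\tau\to0
\]
for every $b\in C_c^\infty(\R)$. Given $\delta>0$, we can choose $b$ with $b'\geq\mathbf 1_{[-K,K]}-\delta$. Since $\cD(\psi)\ls1$ and $\delta$ is arbitrary,
\begin{equation}\label{eq:force}
\int_0^1\iint_{|z|,|z'|\leq K}\frac{(z-z')^2}{|X-X'|^3}\,\rho(X)\rho(X')\,dX\,dX'\,d\tau\to0 .
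\end{equation}

\emph{Step 4: the contradiction.} We split the double integral $\cD(\psi)$ into three parts. By \eqref{eq:H2} and \eqref{eq:spread}, the pairs with $X\in S(z')$ or $X'\in S(z)$ contribute $\ls\gamma(K)+C_K\tau+o(1)$. The pairs with $|X-X'|>K$ contribute at most $1/K$. The remaining pairs satisfy $|z|,|z'|\leq K$ and
\[
\frac1{|X-X'|}\leq K^4\frac{(z-z')^2}{|X-X'|^3},
\]
so \eqref{eq:force} applies to them. Averaging over $[0,\tau_0]$ and letting $\varepsilon\to0$, we find
\[
c_0\ls\gamma(K)+K^{-1}+C_K\tau_0 .
\]
This is false if $K$ is large and then $\tau_0$ is small.
\end{proof}

By Proposition \ref{pro:drop} and \eqref{eq:Hs}, there is $\eta>0$ such that, for each small $\varepsilon$,
\[
(1+\eta)\|u(t_\varepsilon)\|_{H^s}<\|u(0)\|_{H^s}\quad\text{for some }0<t_\varepsilon\leq(\varepsilon^3\lambda)^{-1}.
\]
The choice of $\alpha$ gives $t_\varepsilon\to0$ and $\|u(0)\|_{H^s}^2\sim\varepsilon\lambda^{2s}\to0$. The time-reversed solutions $\overline{u(t_\varepsilon-t)}$ have the properties stated in Theorem \ref{thm:sharp}. \qed

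\end{document}
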